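\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theo}{Theorem}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\N}{{\mathfrak N}}
\newcommand{\w}{{\overline w}}
\newcommand{\p}{{\overline p}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\img}{\operatorname{im}}
\newcommand{\coker}{\operatorname{coker}}

\begin{document}

\title[Cobordism groups of fold maps]
{A short computation of cobordism groups of fold maps, with a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ekholm, Sz\H ucs and Terpai studied the cobordism groups of fold maps of
$(2k+1)$-manifolds into $(3k+1)$-space. We give a short computation of these
groups. Two cusps are removed by a single surgery, cusps are counted by an
Euler number, and the divisibility of the count is read off from binomial
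coefficients. We recover their theorem in all cases but one, in which it is
false: the oriented group for $5$-manifolds in $7$-space is $\Z_4$, not
$\Z_2\oplus\Z_2$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:1}
Let $F\colon W\to Q$ be a smooth map with $\dim Q-\dim W=k\ge0$ and
$\dim W\le 2k+2$. We call $F$ {\em generic} if its jets are transverse to the
Thom--Boardman strata, see \cite{GG}. In that case $dF$ has corank at most one,
and the singular set $\Sigma$ is a submanifold of codimension $k+1$. It carries
the line bundle $K=\ker dF$ and the bundle $C=\coker dF$ of rank $k+1$. The
intrinsic derivative of $dF$ is a surjection
\begin{equation}\label{e:der}
TW|_\Sigma\longrightarrow V:=\Hom(K,C)
\end{equation}
with kernel $T\Sigma$. Restricting it to $K$, and trivializing $K\otimes K$ by a
metric, we get a section $\sigma$ of $C$ which is transverse to zero. The zeros
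of $\sigma$ are the {\em cusps} of $F$, and the other points of $\Sigma$ are its
{\em folds}. Cusps are isolated, and they occur only if $\dim W=2k+2$. A generic
map without cusps is a {\em fold map}.

A {\em cobordism} between fold maps $f_j\colon M_j\to\R^{3k+1}$, $j=0,1$, of
closed $(2k+1)$-manifolds is a generic map
$F\colon W\to\R^{3k+1}\times[0,1]$ of a compact manifold with boundary
$M_0\sqcup M_1$, which is the product of $f_j$ and the identity near the $j$th
end. It is a {\em fold cobordism} if it has no cusps. Fold cobordism classes form
a group $\Sigma^{1,0}(2k+1,k)$ under disjoint union. Orienting all sources gives
the group $\Sigma^{1,0}_{\rm so}(2k+1,k)$. If $R$ is the reflection in a
hyperplane which misses the convex hull of $f(M)$, then a half turn about that
hyperplane, through the extra dimension, shows that
\begin{equation}\label{e:inv}
-[f,M]=[R\circ f,-M].
\end{equation}
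Requiring all maps to be stable, as in \cite{EST}, does not change the groups:
fold maps form an open set, in which the stable ones are dense.

Write $\N_n$ and $\Omega_n$ for the unoriented and oriented cobordism groups of
manifolds, and $\alpha(x)$ for the sum of the digits of $x$ in base $3$.

\begin{theo}\label{t1}
There are the following isomorphisms.
\begin{itemize}
\item[{\rm (a)}] $\Sigma^{1,0}(2k+1,k)\approx\N_{2k+1}$ for all $k\ge0$.
\item[{$\rm (b_0)$}] $\Sigma^{1,0}_{\rm so}(1,0)\approx\Z_2$.
\item[{$\rm (b_1)$}] $\Sigma^{1,0}_{\rm so}(5,2)\approx\Z_4$.
\item[{$\rm (b_\ast)$}] $\Sigma^{1,0}_{\rm so}(4m+1,2m)\approx\Omega_{4m+1}$ for
all $m\ge2$.
\item[{\rm (c)}] $\Sigma^{1,0}_{\rm so}(4m-1,2m-1)\approx
\Omega_{4m-1}\oplus\Z_{3^t}$ for all $m\ge1$, where
$$t=\min\{j\ge0\mid\alpha(2m+j)\le3j\}.$$
\end{itemize}
\end{theo}

The proof is in Subsection \ref{s:groups}. Apart from $\rm(b_1)$, this is
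Theorem 1 of Ekholm, Sz\H ucs and Terpai \cite{EST}; see also the later account
in \cite{Cs}. In case $\rm(b_1)$ they state that the group is $\Z_2\oplus\Z_2$.
That statement is false, and we locate the faulty step in the final remark. We
know of no earlier correction. (Also, their example $(33,15)$ of (c) should read
$(31,15)$.)

We deduce Theorem \ref{t1} from a description of the possible counts of cusps.
Suppose that $W$ is oriented, of dimension $2k+2$, and that $k$ is odd; we call
this the {\em signed case}. By \eqref{e:der}, $T\Sigma\oplus V$ is oriented. The
two unit vectors in a fiber of $K$ give isomorphisms $V\to C$ which differ by
$-1$. Since the rank is even, they induce the same orientation of
$T\Sigma\oplus C$. So each zero of $\sigma$ has a sign. It depends only on the
germ of $F$ and the orientation of $W$, and it changes with that orientation.
Put $\Lambda=\Z$ in the signed case and $\Lambda=\Z_2$ otherwise, and let
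$\#F\in\Lambda$ be the number of cusps, counted with signs or modulo $2$.

\begin{theo}\label{t2}
Let $I\subset\Lambda$ be the subgroup formed by the counts $\#F$ of generic maps
of closed (oriented) $(2k+2)$-manifolds into $\R^{3k+2}$.
\begin{itemize}
\item[{\rm (a)}] In the unoriented case, $I=\Z_2$.
\item[{$\rm (b_{01})$}] In the oriented case with $k=0$ or $k=2$, $I=0$.
\item[{$\rm (b_\ast)$}] In the oriented case with $k=2m\ge4$, $I=\Z_2$.
\item[{\rm (c)}] In the oriented case with $k=2m-1$, $I=3^t\Z$.
\end{itemize}
\end{theo}

This result is in \cite{EST}, where (c) is obtained by combining theorems of
Sz\H ucs \cite{Sz1} and Stong \cite{St2}. We prove it directly in Subsection
\ref{s:count}.

The plan of counting the cusps of a null-cobordism modulo $I$ is that of
\cite{EST}, and the use of $(\R P^2)^{k+1}$, of the Dold manifold and of its
mapping torus is also taken from there. The simplifications are in carrying out
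the plan. We need no normal form along an arc joining two cusps, no immersions
or triple points, and no classifying spaces of maps, and we quote neither Thom
polynomials nor Stong's theorem. Besides transversality and standard properties
of characteristic classes, we use Morin's normal form and the disk theorem, both
recalled in Section \ref{sec:2}, and the following classical facts, see
\cite[Chapters VII and IX]{St1}.
\begin{itemize}
\item[(i)] $\N_1=\Omega_1=\Omega_2=\Omega_6=0$ and $\Omega_5\approx\Z_2$. If
$4\nmid n$ then $\Omega_n$ is a finite $2$-group.
\item[(ii)] (Milnor) The ring $\Omega_\ast/\text{torsion}$ is generated by the
spaces $\C P^{2a}$ and the hypersurfaces
$H_{2a,2b+1}\subset\C P^{2a}\times\C P^{2b+1}$ of bidegree $(1,1)$, where
$a\ge1$ and $b\ge0$.
\end{itemize}

\section{Cusp removal by surgery}\label{sec:2}
We cut out neighborhoods of two cusps and join their links by a cylinder.
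Replacing a singular stratum by a family of links is the idea behind Sz\H ucs'
elimination of singularities by cobordism, see \cite{Sz2}. For isolated points it
can be carried out by hand.

By Morin's theorem \cite{M}, every cusp is equivalent to the germ at $0$ of the
proper map $\kappa\colon\R^{2k+2}\to\R^{3k+2}$,
$$
\kappa(x,s,a,b)=(s,\,a,\,b,\,xa+x^2b,\,x^3+sx),\qquad x,s\in\R,\quad a,b\in\R^k.
$$
The other singular points of $\kappa$ are folds, and $\kappa^{-1}(0)=\{0\}$. Give
the source coordinates the weights $(1,2,2,1)$ and the target coordinates the
weights $(2,2,1,3,3)$. Then $\kappa$ commutes with the weighted dilations
$\rho_\tau$, $\tau>0$. Let $B$ be the unit ball in $\R^{3k+2}$, and put
$D=\kappa^{-1}(B)$ and $L=\kappa^{-1}(\partial B)$. Every nonzero orbit in the
target crosses $\partial B$ once, transversely. Hence $L$ is a closed manifold
bounding $D$, and away from the origin the dilations identify $\kappa$ with
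$$
\kappa|_L\times{\rm id}\colon L\times(0,\infty)\to\partial B\times(0,\infty).
$$
In particular this product is a fold map. If $k\ge1$ then
$\dim L<\dim\partial B$, so $\kappa(L)$ lies in the interior of a closed disk
$\Delta\subset\partial B$.

\begin{lemm}\label{l:tube}
Let $k\ge1$. If two fold maps are joined by an (oriented) cobordism $F$ with
$\#F=0$, then they are (oriented) fold cobordant.
\end{lemm}

\begin{proof}
Perturb $F$ so that its cusps have distinct images. Group the cusps in pairs, of
opposite signs in the signed case. It suffices to remove one pair $p,p'$. Choose
charts $\phi,\psi$ at $p,F(p)$ with $F\phi=\psi\kappa$, and likewise
$\phi',\psi'$ for $p'$. After a dilation the charts are defined near $D$ and $B$,
and $\psi(B)$, $\psi'(B)$ are disjoint balls in $\R^{3k+1}\times(0,1)$.

If $W$ is oriented, we may assume that $\phi$ and $\phi'$ have opposite
orientations. For odd $k$ this is automatic, as the signs of the cusps differ.
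For even $k$ use the symmetry $(x,a)\mapsto(-x,-a)$ of $\kappa$, which reverses
the orientation of the source. In all cases we may also assume that $\psi$ and
$\psi'$ have opposite orientations, since the symmetry
$(a_1,b_1)\mapsto(-a_1,-b_1)$ preserves the orientation of the source and
reverses that of the target.

Now there is an embedding $T\colon\Delta\times[0,1]\to\R^{3k+1}\times(0,1)$ with
$$
T(y,\tau)=\psi(\rho_{1-\tau}y)\ \text{ near }\tau=0,\qquad
T(y,\tau)=\psi'(\rho_\tau y)\ \text{ near }\tau=1.
$$
Indeed, these formulas embed two thin end pieces of $\Delta\times[0,1]$
disjointly and with the same orientation. By the disk theorem
\cite[Chapter 8, \S3]{H}, two equally oriented embeddings of a pair of disks in a
connected manifold of the same dimension, at least two, differ by an ambient
diffeomorphism. So any suitably oriented embedding of $\Delta\times[0,1]$ can be
moved to have the prescribed ends.

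Delete the interiors of $\phi(D)$ and $\phi'(D)$ from $W$, and glue in
$L\times[0,1]$ by means of the collars $(z,\tau)\mapsto\phi(\rho_{1-\tau}z)$ and
$(z,\tau)\mapsto\phi'(\rho_\tau z)$. An orientation of $W$ extends over the
cylinder. Map the cylinder by $(z,\tau)\mapsto T(\kappa(z),\tau)$. This agrees
with $F$ on the collars. It is a fold map, being $\kappa|_L\times{\rm id}$
followed by a local diffeomorphism. The new cobordism has the same boundary and
two cusps fewer.
\end{proof}

\section{Proofs of Theorems \ref{t1} and \ref{t2}}\label{sec:3}
We begin with Theorem \ref{t2}, on which the computation of the groups depends.

\subsection{Counts of cusps}\label{s:count}
The two formulas below are known, see \cite{P,Ro} for the first and \cite{Sz1}
for the second. We derive them together by Porteous' method of passing to a
projective bundle. Bars denote normal characteristic classes.

\begin{lemm}\label{l:count}
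Let $F\colon W^{2k+2}\to Q^{3k+2}$ be generic, with $W$ closed, and let
$\nu=F^\ast TQ-TW$. Then
\begin{equation}\label{e:mod2}
\#F\equiv\bigl(w_{k+1}(\nu)^2+w_k(\nu)w_{k+2}(\nu)\bigr)[W]\pmod 2.
\end{equation}
If $W$ is oriented, $k=2m-1$ and $Q=\R^{3k+2}$, then $\#F=\p_m[W]$.
\end{lemm}

\begin{proof}
By definition, $\#F$ is the Euler number of $C$ over $\Sigma$. Let
$\pi\colon P\to W$ be the projectivization of $TW$, with tautological line bundle
$\ell$, and put $h=w_1(\ell)$. The restriction of $dF$ to $\ell$ is a section of
$E=\Hom(\ell,F^\ast TQ)$. Its zeros are the lines $K_p$, which form a copy of
$\Sigma$. At a zero, its derivative takes the tangent space $\Hom(K,TW/K)$ of the
fiber isomorphically onto $\Hom(K,\img dF)$, and induces the surjection
\eqref{e:der} on the quotients. So $\Sigma\subset P$ is dual to the top class
$e=\sum_i w_i(F^\ast TQ)h^{3k+2-i}$ of $E$. The standard formula
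$\pi_!h^{2k+1+j}=\w_j(W)$ gives $\pi_!(h^je)=w_{k+1+j}(\nu)$. Since $C=\nu+\ell$
on $\Sigma$, we have
$$
w_{k+1}(C)[\Sigma]=\bigl((w_{k+1}(\nu)+h\,w_k(\nu))\,e\bigr)[P],
$$
and \eqref{e:mod2} follows.

For the second formula, use instead the complex projectivization of
$TW\otimes\C$, with $h=c_1(\ell^\ast)$ and $E=\Hom_\C(\ell,\C^{6m-1})$. The Euler
number of $E$ is
$$
h^{6m-1}[P]=c_{2m}(-TW\otimes\C)[W]=(-1)^m\,\p_m[W].
$$
The section $dF\otimes\C$ of $E$ again vanishes exactly on a copy of $\Sigma$.
Its derivative takes the tangent space of the fiber complex isomorphically onto
$\Hom(K,\img dF)\otimes\C$. On the quotients it is \eqref{e:der} followed by the
inclusion $V\subset V\oplus iV=V\otimes\C$. Thus the section vanishes cleanly,
with cokernel $iV$. Perturb it in the direction $is$, where $s$ is a transverse
section of $V$. This leaves one zero for each zero of $s$. The two signs differ
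by $(-1)^m$, which is the sign comparing the direct sum orientation of
$V\oplus iV$ with the complex one. So the Euler number of $V$ over $\Sigma$ is
$\p_m[W]$. Finally, $V$ and $C$ become isomorphic, compatibly with the
orientations, on the double cover of $\Sigma$ formed by the unit vectors of $K$.
Hence their Euler numbers are equal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2} {\rm (c)}]
Evaluation of the total normal Pontryagin class is a ring homomorphism
$\p\colon\Omega_\ast/\text{torsion}\to\Z$, and $I=\p(\Omega_{4m})$ by Lemma
\ref{l:count}. We evaluate it on Milnor's generators. For $a\ge1$ and $b\ge0$ put
$$
q(a,b)=\binom{3a}{a}\binom{3b+1}{b}.
$$
The number $\p[\C P^{2a}]$ is the coefficient of $x^{2a}$ in $(1+x^2)^{-2a-1}$,
which is $(-1)^aq(a,0)$. The number $\p[H_{2a,2b+1}]$ is the coefficient of
$x^{2a}y^{2b+1}$ in
$$
\bigl((x+y)+(x+y)^3\bigr)(1+x^2)^{-2a-1}(1+y^2)^{-2b-2}.
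$$
Only the terms $y(1+y^2)+3x^2y$ of the first factor contribute. Since
$3\binom{3a-1}{a-1}=\binom{3a}{a}$, we get
$$
\p[H_{2a,2b+1}]=\p[\C P^{2a}\times\C P^{2b}]-(-1)^{a+b}q(a,b).
$$
By (ii), $I$ is therefore generated by the products
\begin{equation}\label{e:prod}
q(a_1,b_1)\cdots q(a_r,b_r),\qquad \sum_i(a_i+b_i)=m.
\end{equation}
One of them is $q(1,0)^m=3^m$, so $I$ is generated by a power of $3$.

The exponent of $3$ in $n!$ is $(n-\alpha(n))/2$. Hence its exponent $j$ in
$q(a,b)$ satisfies
\begin{equation}\label{e:val}
2j+1=\alpha(2a)+\alpha(2b+1).
\end{equation}
In particular $j\ge1$, and since $\alpha$ is subadditive,
$$
\alpha(2a+2b+j)\le\alpha(2a)+\alpha(2b+1)+\alpha(j-1)\le3j.
$$
Adding over the factors, the exponent $J$ of $3$ in \eqref{e:prod} satisfies
$\alpha(2m+J)\le3J$. So $J\ge t$, and in particular $t\le m$.

Conversely, $\alpha(2m+t)\le3t\le2m+t$, and these three numbers have the same
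parity. Splitting a power of $3$ into three equal parts adds two terms to a sum.
Starting from the expansion in base $3$, we can therefore write $2m+t$ as a sum
of exactly $3t$ powers of $3$. Divide them into $t$ triples. In the $i$th triple
let $2a_i$ be the sum of two members and $2b_i+1$ the third. Then
$\sum(a_i+b_i)=m$, and by \eqref{e:val} each $q(a_i,b_i)$ is divisible by $3$
exactly once. So $J=t$ occurs.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2} {\rm (a)} and $\rm(b_{01})$]
For $W=(\R P^2)^{k+1}$ we have $\w=\prod(1+g_i)$, where the $g_i$ generate the
cohomology of the factors. Thus $\w_{k+1}^2\ne0$ and $\w_{k+2}=0$, and
\eqref{e:mod2} gives (a). Part $\rm(b_{01})$ follows from \eqref{e:mod2} and
$\Omega_2=\Omega_6=0$.
\end{proof}

The remaining examples come from one construction of Dold \cite{D}. Let $Z$ be a
circle or a closed connected surface. Let $\tilde Z\to Z$ be a double cover, with
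associated line bundle $\lambda$ and class $u=w_1(\lambda)$. Form the
$\C P^2$-bundle
$$
X(Z)=(\tilde Z\times\C P^2)/\Z_2\longrightarrow Z,
$$
where $\Z_2$ acts on $\C P^2$ by conjugation, and let $T_v$ be its vertical
tangent bundle. The hyperplane bundle $\mathcal O(1)$ descends to a real plane
bundle $\eta$ with $w(\eta)=1+u+d$. The class $d$ restricts to the generator of
$H^2(\C P^2;\Z_2)$, so $(\beta d^2)[X(Z)]=\beta[Z]$ for a top class $\beta$ of
$Z$. The isomorphism $T\C P^2\oplus\C\approx3\,\mathcal O(1)$ descends to
$T_v\oplus\R\oplus\lambda\approx3\eta$. Since $(1+u+d)^4=1+u^4+d^4=1$ for
dimensional reasons,
\begin{equation}\label{e:dold}
w(-T_v)=(1+u)(1+u+d)=1+(u^2+d)+ud.
\end{equation}
The cover $S^1\to S^1/\{\pm1\}$ gives the orientable Dold manifold $Y$ of
dimension $5$. Here $u^2=0$, $\w(Y)=1+d+ud$ and $ud^2\ne0$.

\begin{proof}[Proof of Theorem \ref{t2} $\rm(b_\ast)$]
Let $W=Y\times Y\times(\C P^2)^{m-2}$. Then
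$$
\w(W)=(1+d+ud)(1+d'+u'd')\prod(1+g_i),\qquad \deg g_i=2.
$$
With $\delta=dd'\prod g_i$ we have $\w_{2m+2}=uu'\delta$ and
$\w_{2m+1}=(u+u')\delta$, while $\w_{2m}\equiv\delta$ modulo the ideal $(u,u')$.
So $\w_{2m+1}^2=0$ and $\w_{2m}\w_{2m+2}=uu'\delta^2\ne0$. Apply \eqref{e:mod2}.
\end{proof}

\subsection{The fold cobordism groups}\label{s:groups}
We treat the oriented and unoriented groups together. Let $\Phi$ be the
homomorphism to $\Omega_{2k+1}$ or $\N_{2k+1}$ which forgets the map. It is onto,
because a generic map of a $(2k+1)$-manifold into $\R^{3k+1}$ has no cusps.

\begin{lemm}\label{l:ker}
Counting the cusps of a null-cobordism defines an epimorphism
$\Gamma\colon\ker\Phi\to\Lambda/I$. It is an isomorphism if $k\ge1$.
\end{lemm}

\begin{proof}
A fold map $f$ whose source bounds has a null-cobordism $F$. If $F'$ is another
one, reflect it, reverse the orientation of its source, and glue it to $F$. This
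gives a map of a closed manifold, so $\#F-\#F'\in I$. Appending a fold cobordism
does not change the count. Thus $\Gamma[f]=\#F+I$ is well defined, and it is
additive.

Extend the germ of $\kappa$ to a generic map of $S^{2k+2}$ whose cusps have
distinct images. Cut it along a generic hyperplane with exactly one cusp on one
side, and make it a product near the cut. The section is a fold map with
$\Gamma=\pm1$, so $\Gamma$ is onto.

If $\#F\in I$, add to $F$ a map of a closed manifold with the opposite count.
For $k\ge1$, Lemma \ref{l:tube} then gives $[f]=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1} {\rm (a)} for $k\ge1$, $\rm(b_\ast)$ and
{\rm (c)}]
In the first two cases $\Lambda/I=0$ by Theorem \ref{t2}, so $\Phi$ is an
isomorphism. In the third, $\ker\Phi\approx\Z_{3^t}$. The extension splits
because $\Omega_{4m-1}$ is a finite $2$-group.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1} {\rm (a)} for $k=0$ and $\rm(b_0)$]
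Here fold maps are Morse functions on unions of circles; compare \cite{I}. Take
two Morse functions on an oriented circle, each with $j$ maxima. After an
orientation preserving reparametrization they have the same maximum points and
the same minimum points. The segment between them then consists of Morse
functions, so they represent the same class $e_j$. The projection of a hemisphere
shows that $e_1=0$, and \eqref{e:inv} shows that $2e_j=0$.

Consider the fold $(x,y)\mapsto(y,y^2-x^2)$ between the levels $y^2-x^2=\pm1$. On
one level the function $y$ has a maximum and a higher minimum, and on the other
it has no critical points. Hence a maximum and a higher minimum can be removed by
attaching a band, with either twist. Joining two circles in this way gives
$e_i+e_j=e_{i+j-1}$. So the group is generated by $e_2$ and has at most two
elements.

In the oriented case $\Gamma$ maps it onto $\Z_2$. In the unoriented case, take a
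circle with three maxima, one of them lower than the opposite minimum. A
non-orientable band at these two points gives $e_3=e_2$. As $e_3=2e_2$, we get
$e_2=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1} $\rm(b_1)$]
Since $\ker\Phi\approx\Z_2$ and $\Omega_5\approx\Z_2$, the group has four
elements. We show that $[f]\ne-[f]$ for a fold map $f\colon Y\to\R^7$.

Conjugation on the factor $S^1$ induces an orientation reversing diffeomorphism
$A$ of $Y$. By \eqref{e:inv}, the class $-[f]$ is represented by
$RfA\colon Y\to\R^7$, with the original orientation of $Y$. Let
$F\colon Y\times[0,1]\to\R^7\times[0,1]$ be a cobordism from $f$ to $RfA$.
Identify $(y,1)$ with $(Ay,0)$ in the source, and $(v,1)$ with $(Rv,0)$ in the
target. Then $F$ becomes a generic map from the mapping torus of $A$ to the
mapping torus $Q$ of $R$. Up to homotopy it commutes with the projections to the
base circle.

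The mapping torus of $A$ is $X(Z)$, where $Z$ is the Klein bottle, viewed as the
mapping torus of the reflection of $S^1/\{\pm1\}$. The class $u$ is nonzero on
the fiber of $Z$, and this fiber is dual to $w_1(Z)$. So
$u^2[Z]=(u\,w_1(Z))[Z]=1$. Both $TZ$ and $TQ$ are stably the pullback of the
M\"obius bundle on the base circle. They cancel in
$\nu=F^\ast TQ-TZ-T_v$, and \eqref{e:dold} gives $w_3(\nu)=ud$ and $w_4(\nu)=0$.
By \eqref{e:mod2},
$$
\#F=(u^2d^2)[X(Z)]=1.
$$

Suppose that there were also an oriented fold cobordism from $f$ to $RfA$. Glued
to $F$ along both ends, it would give a generic map of a closed oriented
$6$-manifold into $\R^7\times S^1\subset\R^8$ with an odd number of cusps. This
contradicts Theorem \ref{t2} $\rm(b_{01})$. So $2[f]\ne0$, and the group is
$\Z_4$.
\end{proof}

\begin{remark}
The argument for $\Z_2\oplus\Z_2$ in \cite{EST} has three steps. The first two
give $[f,-Y]=[f,Y]$. The third asserts that $[f,-Y]=-[f,Y]$ when $f$ is the
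projection of an immersion into $\R^8$, and this is the step that fails. It
identifies two involutions of the suspension of $MSO(3)$: the one which reverses
the orientation of the universal bundle, and the one which reverses the
suspension coordinate. Both change the sign of the Thom class, but this does not
make them homotopic.

The nontrivial extension can also be seen in the identity
$$
U(w_3^2+w_2w_4)=Sq^4Sq^2U+Sq^2(Uw_2^2)+Sq^1(Uw_2w_3)
$$
in $H^\ast(MSO;\Z_2)$, where $U$ is the Thom class. Its last term is the Bockstein
of the class which detects $\Omega_5$. An equivalent identity is recorded, for
another purpose, in \cite[Section 4]{EST}.
\end{remark}

\end{document}
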